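\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Optimal exponents for counting with rational generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
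Verdoolaege and Woods showed that rational generating functions and piecewise step-polynomials can be converted into each other in polynomial time when the degree and the number of variables are fixed. We let the number of variables be arbitrary, and we determine the exponent of each conversion up to an absolute additive constant. On inputs of length $L$, a generating function with $k$ binomials per denominator is converted in time $L^{k+O(1)}$. A piecewise step-polynomial whose nonzero pieces have dimension plus degree at most $d$ is converted, into terms with at most $d$ binomials, in time $L^{5d/4+O(1)}$. The matching lower bounds are unconditional. The main tool is a signed decomposition of a $d$-dimensional simplicial cone of index $\Delta$ into $O((1+\log\Delta)^{d-1})$ unimodular cones. This improves the exponent $O(d\log d)$ of Barvinok's algorithm, and we prove that it is best possible.
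\end{abstract}

\section{Introduction}

A counting function $c:\Z^n\to\Q$ may be described by a formula for its values, or by a formula for the series $f(\x)=\sum_{s\in\Z^n}c(s)\x^s$. We ask how much it costs to pass from one description to the other.

\begin{example}
Let $c(s)$ count the ways of writing $s$ as a sum of 2's and 3's, disregarding order. Then
\[
f(x)=\frac1{(1-x^2)(1-x^3)},\qquad
c(s)=\begin{cases}1+\floor{s/2}+\floor{-s/3},&s\ge0,\\ 0,&s<0.\end{cases}
\]
\end{example}

We use the two formats of Verdoolaege and Woods \cite{VW08}.

\begin{definition}
A \emph{rational generating function} is a finite sum
\begin{equation}\label{GF}
f(\x)=\sum_{i\in I}\alpha_i\frac{\x^{p_i}}{(1-\x^{b_{i1}})\cdots(1-\x^{b_{ik_i}})},
\end{equation}
with $\alpha_i\in\Q$, $p_i\in\Z^n$ and $b_{ij}\in\Z^n\setminus\{0\}$. Its summands are its \emph{terms}.
\end{definition}

\begin{definition}
A \emph{step-monomial} of degree $\kappa\ge0$ is an expression $\alpha\prod_{j=1}^{\kappa}\floor{\theta_j(s)}$, where $\alpha\in\Q$ and the $\theta_j$ are rational affine functions. A \emph{step-polynomial} is a finite sum of step-monomials, and its degree is the largest of their degrees.

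A \emph{piecewise step-polynomial} is a list of rational polyhedra $Q_i$, given by inequalities, whose relative interiors $\interior Q_i$ partition $\R^n$, and of step-polynomials $g_i$. Its value at $s\in\Z^n\cap\interior Q_i$ is $g_i(s)$, and its degree is $\max_i\deg g_i$. A piece is \emph{nonzero} if $g_i$ is not the empty sum. The \emph{order} is the largest value of $\dim Q_i+\deg g_i$ over the nonzero pieces.
\end{definition}

Throughout, $L$ is the binary length of the input, with all vectors written out in full. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ may depend on the fixed parameter $k$ or $d$, but not on $n$. We write $\poly(L)$ for $O(L^C)$ with an \emph{absolute} constant $C$.

The main theorem of \cite{VW08} gives polynomial time conversions in both directions when $n$ and the degree are fixed. The exponent of those algorithms grows with $n$, because they build a hyperplane arrangement in $\R^n$. Their bounds also inherit the superlinear exponent of Barvinok's algorithm, discussed below. Our main theorem is the following.

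\begin{theorem}\label{main}
There is an absolute constant $C$ for which the following hold, the number $n$ of variables being part of the input.
\begin{enumerate}
\item[(a)] Fix $k$. Given $f(\x)$ in the form \eqref{GF} with all $k_i\le k$, and $l\in\Z^n$ with all $\ip l{b_{ij}}\neq0$, one can compute in time $O(L^{k+C})$ a piecewise step-polynomial for the coefficients of the Laurent expansion of $f$ that converges near $(e^{l_1},\dots,e^{l_n})$. Its degree is at most $k$, and its nonzero pieces have dimension at most $k$.
\item[(b)] Fix $d$. Given a piecewise step-polynomial $c$ of order at most $d$ such that $\sum_sc(s)\x^s$ converges absolutely on a nonempty open set, one can compute the sum in the form \eqref{GF}, with all $k_i\le d$, in time $O(L^{5d/4+C})$.
\item[(c)] Both exponents are optimal, apart from the value of $C$. For $k\ge2$, there are arbitrarily long inputs to (a), with $n=k$, for which every piecewise step-polynomial for the coefficients has at least $L^{k-2}$ pieces. For $d\ge2$, there are arbitrarily long inputs to (b), with $n=d$, for which every expression \eqref{GF} with all $k_i\le d$ has at least $L^{5d/4-2}$ terms.
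\end{enumerate}
\end{theorem}

A piecewise step-polynomial of degree $k$ has order at most $n+k$, so parts (a) and (b) cover the setting of \cite{VW08}. The output of (a) has order at most $2k$. Hence boundedly many binomials and bounded order are polynomially equivalent in any number of variables.

The bound $k_i\le d$ in (b) cannot be lowered. The function equal to $s^{d-1}$ for $s>0$, and to zero otherwise, has order $d$, and its generating function has a pole of order $d$. For the same reason, the bound $k_i\le k$ stated in the second half of the theorem in \cite{VW08} should be read as $k_i\le n+k$.

Both algorithms depend on decomposing cones. Write $[X]$ for the indicator function of a set $X$. A cone is \emph{unimodular} if it is generated by a basis of $\Z^d$. A \emph{signed decomposition} of a cone $K$ is an identity $[K]=\sum_U\varepsilon_U[U]$, with $U$ unimodular and $\varepsilon_U=\pm1$, that holds outside finitely many hyperplanes.

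Barvinok \cite{Bar94} constructed such decompositions by recursively lowering the determinant $\Delta$ of the generators. His recursion gives $(2+\log\Delta)^{O(d\log d)}$ cones. This is still the bound quoted in recent work \cite{GMPZ,KGM26}, and we know of no better exponent. Xin and Zhang \cite{XZ26} give a different recursion with $(1+\log\Delta)^{O_d(1)}$ cones. The algorithms of \cite{GMPZ,KGM26} are faster for small $\Delta$, but their cost is polynomial in $\Delta$ instead of $\log\Delta$. We find the true order of growth.

\begin{theorem}\label{cones}
Fix $d\ge1$.
\begin{enumerate}
\item[(a)] Given $a_1,\dots,a_d\in\Z^d$ with $\Delta=|\det(a_1,\dots,a_d)|>0$, one can compute a signed decomposition of $\cone(a_1,\dots,a_d)$ into $O((1+\log\Delta)^{d-1})$ unimodular cones, in time $(1+\log\Delta)^{d-1}\poly(L)$.
\item[(b)] For every $B\ge1$ there are such vectors, with $\Delta\le2^B$, for which every signed decomposition has $\Omega(B^{d-1})$ cones. In fact, every expression \eqref{GF} with all $k_i\le d$ for the generating function of the integer points of the dual cone has $\Omega(B^{d-1})$ terms.
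\end{enumerate}
\end{theorem}

This also speeds up ordinary lattice point counting.

\begin{cor}\label{count}
Fix $d\ge1$. Let $P=\{z\in\R^d\mid Az\ge\beta\}$ be a nonempty polytope, where $A\in\Z^{m\times d}$ and $\beta\in\Z^m$, and let $\Delta$ be the largest absolute value of a $d\times d$ minor of $A$. Then $\#(P\cap\Z^d)$ can be computed in time $m^{\floor{d/2}}(1+\log\Delta)^{d-1}\poly(L)$.
\end{cor}

The exponent $d-1$ is familiar from a different problem, that of counting the vertices of an integer hull. There the upper bound comes from dyadic boxes \cite{CHKM92} and the lower bound from totally real number fields \cite{BHL92}. We borrow both devices. The passage from unimodular cones to step-polynomials is that of \cite{BP99,VSBLB07}, and the reduction of both conversions to counting problems is that of \cite{VW08}. Barvinok and Woods \cite{BW03} had already allowed $n$ to vary in monomial substitutions.

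Section 2 proves Theorem \ref{cones}(a). Section 3 gives the two conversions and Corollary \ref{count}. All lower bounds are proved in Section 4.

\section{Computing Short Unimodular Decompositions}

In place of a recursion, we choose one short lattice vector for each shape of box, and we join the vectors that belong to neighboring shapes. For $d=2$ this is a variant of the continued fraction algorithm. Compare the reduction of modular symbols along a geodesic in \cite{Gun99}.

\begin{example}
Let $a_1=(1,0)$ and $a_2=(2,5)$. Write $u\in\Z^2$ as $(\mu_1a_1+\mu_2a_2)/5$, so that $\mu_1=5u_1-2u_2$ and $\mu_2=u_2$. For $j=0,\dots,5$, pick a nonzero $u$ with $|\mu_1|\le2^{4-j}$ and $|\mu_2|\le2^{j-1}$. One choice is
\[
(1,0),\ (1,0),\ (1,1),\ (1,2),\ (1,3),\ (2,5).
\]
The first and last boxes are so thin that they force multiples of $a_1$ and $a_2$. Consecutive vectors have determinants $0,1,1,1,-1$. With these coefficients, the cones spanned by consecutive vectors form a signed decomposition of $\cone(a_1,a_2)$.
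\end{example}

In general the shapes are the integer points of a simplex, and the identity comes from a degree argument, as in Sperner's lemma.

\begin{proof}[Proof of Theorem \ref{cones}(a)]
The case $d=1$ is trivial, so let $d\ge2$. Define linear forms $\mu_i$ by $\Delta u=\sum_i\mu_i(u)a_i$. By Cramer's rule, $\mu=(\mu_1,\dots,\mu_d)$ maps $\Z^d$ onto a sublattice of $\Z^d$ of determinant $\Delta^{d-1}$. Put
\[
h=d+\lceil(d-1)\log_2\Delta\rceil,\qquad
\Sigma=\{t\in\R^d_{\ge0}\mid t_1+\dots+t_d=h\}.
\]
For $t\in\Sigma\cap\Z^d$, the box $\prod_i[-2^{t_i-1},2^{t_i-1}]$ has volume $2^h\ge2^d\Delta^{d-1}$. By Minkowski's theorem there is a nonzero $u(t)\in\Z^d$ with
\[
|\mu_i(u(t))|\le2^{t_i-1}\qquad(1\le i\le d).
\]
Integer programming in fixed dimension finds one in time $\poly(L)$ \cite{Kan87}. Since the $\mu_i$ take integer values,
\begin{equation}\label{boundary}
t_i=0\quad\Longrightarrow\quad\mu_i(u(t))=0.
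\end{equation}
The form $q=\sum_i2^{(h+1)i}\mu_i$ is positive at each $a_i$. It is nonzero at each $u(t)$, because the last nonzero summand outweighs the others. Changing signs, we may assume $q(u(t))>0$.

The hyperplanes on which some sum $t_i+t_{i+1}+\dots+t_j$ is an integer cut $\Sigma$ into $h^{d-1}$ simplices with integer vertices. This is the standard edgewise triangulation \cite{EG00}. On each small simplex, every coordinate varies by at most 1.

Consider two maps from $\Sigma$ to the hyperplane $H=\{q=1\}$. The map $\psi_0$ is affine and sends the $i$th vertex of $\Sigma$ to $a_i/q(a_i)$. The map $\psi_1$ is affine on each small simplex and sends each integer point $t$ to $u(t)/q(u(t))$. By \eqref{boundary}, both maps send the facet $t_i=0$ into $\{\mu_i=0\}$, and so does the straight-line homotopy between them. They therefore have the same degree over every $w\in H$ at which no $\mu_i$ vanishes. Counting the preimages of a generic $w$ with signs gives
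\begin{equation}\label{degree}
[\cone(a_1,\dots,a_d)](w)=\sum_{\tau}\varepsilon_\tau\,[\cone(u(t^1),\dots,u(t^d))](w).
\end{equation}
Here $\tau$ runs over the small simplices, $t^1,\dots,t^d$ are the vertices of $\tau$, and $\varepsilon_\tau\in\{0,\pm1\}$ is the sign of
\[
\det(t^1,\dots,t^d)\cdot\det\big(\mu(u(t^1)),\dots,\mu(u(t^d))\big).
\]
Both sides of \eqref{degree} are invariant under positive scaling of $w$, and both vanish when $q(w)<0$. So \eqref{degree} holds in $\R^d$ outside finitely many hyperplanes.

For every vertex $t^j$ of $\tau$ we have $|\mu_i(u(t^j))|\le2^{t^1_i}$. Hadamard's inequality gives
\[
|\det(u(t^1),\dots,u(t^d))|\le d^{d/2}\,2^h/\Delta^{d-1}\le2^{d+1}d^{d/2},
\]
a bound independent of $\Delta$. If such a determinant exceeds 1, subdivide the cone at a nonzero integer point of its half-open fundamental parallelepiped. This produces at most $d$ cones, all with smaller determinant. Repeating, we split each cone with $\varepsilon_\tau\ne0$ into $O(1)$ unimodular cones, in time $\poly(L)$. There are $O(h^{d-1})$ cones in all.
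\end{proof}

To apply this to polyhedra, we recall some standard facts from \cite[Sections 2--4]{BP99}. Let $c:\Z^d\to\Q$. If $D(\x)\sum_sc(s)\x^s=N(\x)$ for Laurent polynomials $D\ne0$ and $N$, put $\Phi(c)=N/D$. This is a well-defined linear map on the space of such $c$. It vanishes on functions that have a nonzero period. If the series converges absolutely on an open set, its sum is $\Phi(c)$. For a rational polyhedron $P$, the value $\Phi(P):=\Phi([P\cap\Z^d])$ is defined.

Brion's theorem \cite{Bri88} says that, if $P$ contains no line, then $\Phi(P)$ is the sum of $\Phi$ over the tangent cones at the vertices of $P$.

Let $K^*=\{z\mid\ip az\ge0\text{ for all }a\in K\}$ be the dual of a cone $K$. Duality preserves linear relations among indicator functions of closed polyhedral cones, and it turns lower-dimensional cones into cones that contain lines. Hence a signed decomposition of $K$ gives, for every $v\in\Q^d$,
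\begin{equation}\label{dual}
\Phi(v+K^*)=\sum_U\varepsilon_U\frac{\x^{p_U(v)}}{\prod_{j=1}^d(1-\x^{u_j^*})},
\qquad p_U(v)=-\sum_{j=1}^d\floor{-\ip{u_j}v}u_j^*.
\end{equation}
Here $u_1,\dots,u_d$ generate $U$, and $u_1^*,\dots,u_d^*$ is the dual basis.

The usual perturbation of the right-hand sides lets us treat degenerate polyhedra together with all others.

\begin{prop}\label{vertex}
Fix $d\ge0$. Let $A\in\Z^{m\times d}$ have rank $d$ and rows $a_j$. Let $\Delta\ge1$ be an integer bounding its $d\times d$ minors in absolute value, and put $\delta_j=(2\Delta+1)^{-j}$. Call a set $\sigma$ of $d$ independent rows \emph{active} for $\beta\in\R^m$ if the solution $z$ of $\ip{a_j}z=\beta_j-\delta_j$ $(j\in\sigma)$ satisfies $\ip{a_j}z>\beta_j-\delta_j$ for all $j\notin\sigma$.

For $\beta\in\Z^m$ there are $O(m^{\floor{d/2}})$ active sets, and
\[
\Phi(\{z\mid Az\ge\beta\})=\sum_{\sigma\text{ active}}\Phi\big(A_\sigma^{-1}\beta_\sigma+\cone(a_j\mid j\in\sigma)^*\big).
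\]
\end{prop}

\begin{proof}
The polyhedron $P'=\{z\mid Az\ge\beta-\delta\}$ has the same integer points as $\{z\mid Az\ge\beta\}$. Suppose that more than $d$ inequalities are tight at a vertex of $P'$. By Cramer's rule, the tight rows satisfy a nontrivial integer relation $\sum\lambda_ja_j=0$ with $|\lambda_j|\le\Delta$. Then $\sum\lambda_j\delta_j=\sum\lambda_j\beta_j$ is an integer. But $|\sum\lambda_j\delta_j|\le\frac12$, and the first nonzero summand outweighs the rest, so the sum is not zero. This is a contradiction.

Thus $P'$ is empty or simple, and its vertices correspond to the active sets. The Upper Bound Theorem \cite{McM70} bounds their number. Now apply Brion's theorem to $P'$. Removing $\delta$ from a tangent cone does not change its integer points.
\end{proof}

\section{Converting Between the Two Representations}

We use linear programming and Hermite normal forms freely. Both take time $\poly(L)$ in any dimension \cite{Sch86}. Changes of coordinates may lengthen our numbers polynomially, which is harmless except in $\log\Delta$, since that quantity is raised to a high power. We control it by two standard bounds that do not depend on a choice of basis.
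\begin{enumerate}
\item[(D1)] The lattice of integer vectors in the kernel of an integer matrix has determinant at most the product of the Euclidean norms of the nonzero rows.
\item[(D2)] If $v_1,\dots,v_r$ is a basis of a lattice $\Lambda$, then $|\det(\ip{a_i}{v_j})|\le\det\Lambda\cdot\prod_i\|a_i\|$ for any vectors $a_1,\dots,a_r$.
\end{enumerate}

We begin with a single term of \eqref{GF}.

\begin{lemma}\label{oneterm}
In the setting of Theorem \ref{main}(a), consider a term whose vectors $b_{ij}$ span a space of dimension $r$. Its coefficient function can be written, in time $L^{k-r}\poly(L)$, as a sum of at most $2^k$ functions $[C_\sigma]g_\sigma$. Each $g_\sigma$ is a step-polynomial of degree at most $k$. Each $C_\sigma$ has dimension at most $r$ and is defined by prescribing the signs ($+$, $0$ or $-$) of $n$ affine functions, each of length $\poly(L)$.
\end{lemma}

\begin{proof}
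Write the term as $\alpha\x^p/\prod_{j=1}^\kappa(1-\x^{b_j})$. By the identity
\begin{equation}\label{flip}
\frac1{1-\x^b}=\frac{-\x^{-b}}{1-\x^{-b}},
\end{equation}
we may assume that all $\ip l{b_j}<0$. Let $B$ be the matrix with columns $b_j$. The coefficient of $\x^s$ is $\alpha$ times the number of integer points in the polytope $\{\lambda\ge0\mid B\lambda=s-p\}$.

Compute a unimodular matrix $(V_1\,|\,V_2)$ such that the $\kappa-r$ columns of $V_2$ are a basis of $\ker B\cap\Z^\kappa$. By (D1) and (D2), the maximal minors of $V_2$ are bounded by $\Delta=2^{O(L)}$. The coefficient vanishes unless $s$ lies in $F=p+B\R^\kappa$. For $s\in F$, the system $BV_1y=s-p$ has a unique solution $y(s)$, which we extend to an affine function on $\R^n$. Substituting $\lambda=V_1y+V_2z$, we see that the coefficient is
\[
\alpha\prod_{j=1}^r\big(1+\floor{y_j(s)}+\floor{-y_j(s)}\big)\cdot
\#\{z\in\Z^{\kappa-r}\mid V_2z\ge-V_1y(s)\}.
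\]
Indeed, the product equals 1 if $y(s)\in\Z^r$, and 0 otherwise.

When $y(s)\in\Z^r$, apply Proposition \ref{vertex} with $A=V_2$ and $\beta=-V_1y(s)$. Let $C_\sigma$ be the set of $s\in F$ for which $\sigma$ is active. It is defined by $n-r$ equations and $r$ strict inequalities. Theorem \ref{cones}(a) and \eqref{dual} express the contribution of $\sigma$ as $O(L^{k-r})$ fractions, whose denominators do not depend on $s$.

It remains to evaluate at $(1,\dots,1)$. Let $\gamma=(1,R,R^2,\dots)$, where the integer $R$ exceeds twice the absolute value of every entry of every $u_j^*$ that occurs. Then all $\ip\gamma{u_j^*}\ne0$. The number of integer points is the signed sum of the constant terms, at $\tau=0$, of the functions
\[
\frac{\exp(\tau X)}{\prod_j\big(1-\exp(\tau\ip\gamma{u_j^*})\big)},\qquad
X=\ip\gamma{p_U(A_\sigma^{-1}\beta_\sigma)}.
\]
Each constant term is a polynomial in $X$ of degree at most $\kappa-r$. Moreover, $X$ is a linear combination of $\kappa-r$ floors of affine functions of $s$. After multiplication by $\alpha$ and the product above, each fraction gives $O(1)$ step-monomials of degree at most $\kappa$, computed in time $\poly(L)$. Let $g_\sigma$ be the sum of those belonging to $\sigma$, without collecting like terms.
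\end{proof}

We must now add these functions. The arrangement of all their hyperplanes may have exponentially many cells, so we refine only the cells that meet some $C_\sigma$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Lemma \ref{oneterm} gives $c=\sum_j[C_j]g_j$ with $O(|I|)$ summands. Here $\dim C_j\le r_j\le k$, and $g_j$ has length $L^{k-r_j}\poly(L)$. List the affine functions that define the $C_j$ as $\ell_1,\dots,\ell_h$. Since $n|I|\le L$, we have $h=O(L)$.

Build a tree of relatively open polyhedra with root $\R^n$. A node at depth $i<h$ that meets some $C_j$ is split, according to the sign of $\ell_{i+1}$, into at most three nonempty children. All other nodes are leaves. The leaves partition $\R^n$. A leaf that meets $C_j$ has depth $h$, and so it is contained in $C_j$. Output the closure of each leaf, with the sum of those $g_j$ for which $C_j$ contains the leaf.

On an affine space of dimension $r_j$, the functions $\ell_1,\dots,\ell_h$ have $O(h^{r_j})$ sign patterns. So at each depth only $O(L^{r_j})$ nodes meet $C_j$. The tree therefore has $O(L^{k+2})$ nodes, and each is processed by linear programming in time $\poly(L)$. Each $g_j$ is copied $O(L^{r_j})$ times, at total cost $L^k\poly(L)$.
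\end{proof}

In the other direction, a piece may have a great many facets. We first use the rest of the partition to replace it by polyhedra with few facets.

\begin{lemma}\label{helly}
Fix $d$. Let $Q$ be a piece of dimension at most $d$ in a piecewise step-polynomial of length $L$. In time $L^d\poly(L)$, one can write $[\interior Q]$ as a signed sum of at most $L+1$ functions $[R]$. Each $R$ is cut out of $\aff Q$ by at most $(d+1)\sqrt L$ inequalities of the input, some of them made strict.
\end{lemma}

\begin{proof}
The relative interior of a piece is obtained by making strict each inequality that is not an equality on the whole piece. Call a piece \emph{large} if it is given by more than $\sqrt L$ inequalities, and \emph{small} otherwise. There are at most $\sqrt L$ large pieces.

Let $Q'\ne Q$ be large. Inside $\aff Q$, the open half-spaces that define $\interior Q$ have no common point with the convex set $\interior Q'\cap\aff Q$. By Helly's theorem, at most $d+1$ of these convex sets already have empty intersection. Since $\interior Q\neq\emptyset$, one of them must be $\interior Q'\cap\aff Q$. Thus at most $d$ of the half-spaces suffice to exclude $\interior Q'$. We find them by trying all $O(L^d)$ subsets.

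Let $R_0\subseteq\aff Q$ be the intersection of the half-spaces chosen for all large $Q'\neq Q$. It contains $\interior Q$ and misses the relative interior of every other large piece. Since the relative interiors partition $\R^n$,
\[
[\interior Q]=[R_0]-\sum_{Q'\ne Q\text{ small}}[R_0\cap\interior Q'].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The case $d=0$ is immediate, so let $d\ge1$. The desired sum is $\Phi(c)$. As $\Phi$ is linear, we may split $c$ into parts whose series need not converge. By Lemma \ref{helly}, $c$ is a linear combination of $O(L^2)$ functions
\[
[R](s)\prod_{j=1}^{\kappa}\floor{\theta_j(s)}.
\]
Here $R$ is defined by $O(\sqrt L)$ inequalities inside an affine space $\aff Q$ of dimension $r$, and $r+\kappa\le d$. For real $\theta$ of either sign,
\[
\floor\theta=\#\{t\in\Z\mid1\le t\le\theta\}-\#\{t\in\Z\mid\theta<t\le0\}.
\]
So each of these functions is a signed sum of $2^\kappa$ functions
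\[
c_P(s)=\#\{t\in\Z^\kappa\mid(s,t)\in P\},
\]
where $P\subseteq\aff Q\times\R^\kappa$ has bounded fibers over $s$ and is defined by $O(\sqrt L)$ inequalities. After clearing denominators, we replace each strict inequality by the weak one with the same integer solutions.

If $\aff Q$ has no integer point, then $c_P=0$. Otherwise, compute a bijective parametrization $s=s_0+Hy$ of $\aff Q\cap\Z^n$ by $y\in\Z^r$. The space $\aff Q$ is defined by rows of the input, so (D1) gives $\det(H\Z^r)\le2^{O(L)}$. In the coordinates $z=(y,t)$, the set $P$ has the form $\{z\mid Az\ge\beta\}$ with integer data. By (D2), the minors of $A$ of size $r+\kappa$ are at most $2^{O(L)}$.

Suppose that $A$ has rank less than $r+\kappa$. Each $t_j$ is bounded on one side by a constant, so a nonzero integer vector in $\ker A$ has the form $(y_0,0)$. Then $c_P$ has period $Hy_0$, and $\Phi(c_P)=0$.

Suppose that $A$ has full rank. We find the active sets by testing $O(L^{d/2})$ subsets of rows. By Proposition \ref{vertex}, only $O(L^{d/4})$ are active. Theorem \ref{cones}(a) and \eqref{dual} then give $\Phi(P)$ as a sum of $O(L^{d/4+d-1})$ terms, each with at most $d$ binomials. The cone $\{z\mid Az\ge0\}$ is pointed and meets $\{y=0\}$ only at the origin, so its projection to the $y$-space is pointed too. Hence the series of $P$ converges absolutely near some point at which the variables marking $t$ equal 1. Setting these variables to 1 gives $\Phi(c_P)$ in the $y$-coordinates.

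As in the Specialization Lemma of \cite{VW08} and the remark after it, we do this one variable at a time. Replace the variable by $e^\tau$, and take the constant term at $\tau=0$ in each term separately. Suppose that $\rho$ binomials of a term involve only this variable. They disappear, leaving a pole of order $\rho$. The rest of the term is differentiated at most $\rho$ times, and each differentiation adds at most one binomial. So each term is replaced, in time $\poly(L)$, by $O(1)$ terms with at most $d$ binomials.

Finally, we return to the variables $\x$ through $s=s_0+Hy$. Since $H$ is injective, no denominator becomes zero. The output has $O(L^{5d/4+1})$ terms, and the total time is $L^{5d/4}\poly(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The polytope $P'$ in the proof of Proposition \ref{vertex} is simple. We can therefore list its $O(m^{\floor{d/2}})$ vertices by walking along its edges, in time $\poly(L)$ per vertex. Apply Theorem \ref{cones}(a) at each vertex, and take constant terms as in Lemma \ref{oneterm}. This expresses $\#(P\cap\Z^d)$ as a sum of $N=O(m^{\floor{d/2}}(1+\log\Delta)^{d-1})$ rational numbers of length $\poly(L)$. The sum is an integer. So it suffices to add binary approximations with errors below $1/(3N)$ and to round the result.
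\end{proof}

\section{Optimality of the Exponents}

For the first conversion, it is enough to count pieces.

\begin{proof}[Proof of the first bound in Theorem \ref{main}(c)]
For $s\in\Z^k$, let
\[
c(s)=\sum_{j=2}^k\sum_{i=1}^m(m+1)^j\,[\,s\ge0\text{ and }s_j\ge is_1\,].
\]
Each bracket is the indicator function of a unimodular cone in the nonnegative orthant. So the generating function has $(k-1)m$ terms with $k$ binomials each. With $l=(-1,\dots,-1)$, the input has length $L=O(m\log m)$.

For $(i_2,\dots,i_k)\in\{1,\dots,m\}^{k-1}$, the function $c$ has the constant value $\sum_ji_j(m+1)^j$ on the open cone where $i_js_1<s_j<(i_j+1)s_1$ for all $j\ge2$. These $m^{k-1}$ values are distinct.

Take any piecewise step-polynomial for $c$. In one of these cones, choose a vector $w$ that is parallel to no hyperplane used in defining the pieces. For all large $R$, the ball of radius $\sqrt R$ about $Rw$ lies in that cone and in one fixed piece. The step-polynomial of this piece is a polynomial on each coset of some finite index subgroup of $\Z^k$. It takes a single value on arbitrarily large balls, so it takes that value on all of $\Z^k$. Thus different cones need different pieces. There are at least $m^{k-1}$ pieces, which exceeds $L^{k-2}$ for large $m$.
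\end{proof}

The other bounds rest on a converse to the construction of Section 2. On average over the shapes of box, the denominators of \emph{any} formula for a cone must supply a short vector for each shape.

\begin{definition}
A \emph{frame} is a basis $\phi=(\phi_1,\dots,\phi_d)$ of the real linear forms on $\R^d$. It defines the norm $\|u\|_\phi=\max_j|\phi_j(u)|$ and the box
\[
W_\phi=\{w\mid1\le\phi_j(w)\le2\text{ for all }j\}.
\]
The frame is \emph{adapted} to a cone $K$ if $W_\phi\subseteq K$ and, for every $\eta\in[1,2]^d$, the form $\sum_j\eta_j\phi_j$ is positive on $K\setminus\{0\}$.
\end{definition}

\begin{lemma}\label{cover}
Let $d\ge2$, and let $K\subset\R^d$ be a full-dimensional pointed rational cone. Let $\mathcal F$ be a finite set of frames adapted to $K$, each with $|\det\phi|\le D$. Suppose that
\[
\sum_{\phi\in\mathcal F}\frac1{\|u\|_\phi}\le S\qquad\text{for all }u\in\Z^d\setminus\{0\}.
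\]
Then any expression \eqref{GF} with all $k_i\le d$ for the generating function of $K\cap\Z^d$, or of $\interior K\cap\Z^d$, has at least $|\mathcal F|/(4d\rho S)$ terms, where $\rho=4d\,(D/d!)^{1/d}$.
\end{lemma}

\begin{proof}
Let $I'$ be the set of terms whose vectors $b_{ij}$ span $\R^d$. For $i\in I'$ there are exactly $d$ of these vectors. They generate a lattice $\Lambda_i$ of some index $\nu_i$ in $\Z^d$.

Let $\xi$ be a linear form that is positive on $K\setminus\{0\}$ and nonzero at every $b_{ij}$. Let $\Gamma_i(\xi)$ be the cone generated by the vectors $\pm b_{ij}$, with signs chosen to make $\xi$ positive. Using \eqref{flip}, expand every term near the point $e^{-\xi}$, where the series of $K$ also converges. The $i$th expansion is supported in a translate of $\Gamma_i(\xi)$ and, if $i\in I'$, in a coset of $\Lambda_i$. By uniqueness of Laurent expansions, these supports cover $\interior K\cap\Z^d$.

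Let $w\in\interior K$ lie in no proper subspace spanned by vectors $b_{ij}$. Let $\nu$ be a common multiple of the $\nu_i$. For large $R$, the cube $Rw+[0,\nu)^d$ lies in $\interior K$ and misses the support of every term with $w\notin\Gamma_i(\xi)$. This includes all terms outside $I'$. A coset of $\Lambda_i$ contains the fraction $1/\nu_i$ of the integer points of the cube. Therefore
\begin{equation}\label{density}
1\le\sum_{i\in I'}\frac{[\Gamma_i(\xi)](w)}{\nu_i}.
\end{equation}

Fix $\phi\in\mathcal F$. Choose $w\in W_\phi$ and $\eta\in[1,2]^d$ independently and uniformly, and put $\xi=\sum_j\eta_j\phi_j$. Then \eqref{density} holds almost surely, and $\xi(w)\le4d$. For $i\in I'$, the simplex $\Gamma_i(\xi)\cap\{\xi\le4d\}$ has volume
\[
\frac{(4d)^d\,\nu_i}{d!\,\prod_j|\xi(b_{ij})|},
\]
while $W_\phi$ has volume at least $1/D$. For fixed $\xi$, the average over $w$ of the $i$th summand of \eqref{density} is thus at most
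\[
\min\Big(1,\frac{\rho^d}{\prod_j|\xi(b_{ij})|}\Big)\le\sum_{j=1}^d\min\Big(1,\frac{\rho^2}{\xi(b_{ij})^2}\Big).
\]
To see this inequality, consider the smallest $|\xi(b_{ij})|$ and use $d\ge2$.

For $b\ne0$, the variable $\xi(b)=\sum_j\eta_j\phi_j(b)$ is a sum of independent variables, one of which is uniform on an interval of length $\|b\|_\phi$. Its density is therefore at most $1/\|b\|_\phi$. Since $\int_\R\min(1,\rho^2/y^2)\,dy=4\rho$, averaging over $\eta$ yields
\[
1\le4\rho\sum_{i\in I'}\sum_{j=1}^d\frac1{\|b_{ij}\|_\phi}.
\]
Summing over $\phi\in\mathcal F$ gives $|\mathcal F|\le4\rho\,d\,|I'|\,S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}(b)]
We may assume $d\ge2$. After rescaling $B$, it suffices to achieve $\Delta\le2^{O(B)}$.

Fix a totally real number field of degree $d$ and a basis $\omega_1,\dots,\omega_d$ of its ring of integers. Let $\ell_j$ be the linear form that sends $u\in\Z^d$ to the $j$th real conjugate of $\sum_iu_i\omega_i$. These forms are independent, and $\prod_j|\ell_j(u)|\ge1$ for $u\in\Z^d\setminus\{0\}$. Let $\mathcal F$ consist of the frames
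\[
\phi^t=(2^{-t_1}\ell_1,\dots,2^{-t_d}\ell_d),\qquad t\in\Z^d,\quad\textstyle\sum_jt_j=0,\quad\|t\|_\infty\le B.
\]
There are $\Omega(B^{d-1})$ of them, and all have the same determinant.

Given $u\in\Z^d\setminus\{0\}$, let $\tau$ be the vector $(\log_2|\ell_j(u)|)_j$ with its mean subtracted from each entry. That mean is nonnegative, and the entries of $\tau-t$ sum to zero. Hence
\[
\log_2\|u\|_{\phi^t}\ge\max_j(\tau_j-t_j)\ge\frac{\|\tau-t\|_\infty}{d-1}.
\]
It follows that $\sum_t1/\|u\|_{\phi^t}=O(1)$, uniformly in $u$ and $B$.

Choose rational forms $a_j=\ell_j+\sum_iE_{ji}\ell_i$ with all $|E_{ji}|\le2^{-2B}/(8d)$ and with a common denominator $2^{O(B)}$. Let $K=\{w\mid a_j(w)\ge0\text{ for all }j\}$. In each frame we have
\[
2^{-t_j}a_j=\phi_j^t+\sum_iE'_{ji}\phi^t_i,\qquad|E'_{ji}|\le\frac1{8d}.
\]
So the $a_j$ are independent, and they are positive on $W_{\phi^t}$. For $\eta\in[1,2]^d$, the coordinates of $\sum_j\eta_j\phi_j^t$ in the basis $(2^{-t_j}a_j)$ are $\eta(\mathrm{Id}+E')^{-1}$. They differ from those of $\eta$ by at most $2/7$, so they are positive. Thus every frame is adapted to $K$.

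By Lemma \ref{cover}, the generating function of $K\cap\Z^d$ needs $\Omega(B^{d-1})$ terms. Clear denominators in the $a_j$. Then $K$ is the dual of $\cone(a_1,\dots,a_d)$, and $\Delta\le2^{O(B)}$. By \eqref{dual}, a signed decomposition into $N$ cones would give an expression with $N$ terms.
\end{proof}

To reach the exponent $5d/4$, we need a cone that behaves in this way near many of its faces at once. We build it from many short inequalities and one long one. The long one is chosen at random, as in the averaging proof of the Minkowski--Hlawka theorem.

\begin{proof}[Proof of the second bound in Theorem \ref{main}(c)]
Let $r=\floor{d/2}-1$, and let $m$ be large.

\emph{The short inequalities.} For $1\le j\le r$ and $0\le i\le m$, put
\[
g_{j,i}(s)=s_{2j+1}-i\,s_{2j}+\tbinom i2s_1.
\]
Let $K_0\subset\R^d$ be defined by $s_1\ge0$, by all $g_{j,i}\ge0$, and by $s_{2r+2},\dots,s_d\ge0$. The coordinate $s_d$ occurs only in the inequality $s_d\ge0$. The second difference of $g_{j,i}$ in $i$ is $s_1$, so
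\begin{equation}\label{parabola}
g_{j,i+h}=(1-h)\,g_{j,i}+h\,g_{j,i+1}+\tfrac{h(h-1)}2\,s_1 .
\end{equation}
For $\mathbf i=(i_1,\dots,i_r)\in\{0,\dots,m-1\}^r$, let
\[
\psi^{\mathbf i}=(s_1,\ g_{1,i_1},g_{1,i_1+1},\ \dots,\ g_{r,i_r},g_{r,i_r+1},\ s_{2r+2},\dots,s_d).
\]
Since $g_{j,i}-g_{j,i+1}=s_{2j}-is_1$, these $d$ forms are unimodular coordinates on $\Z^d$.

\emph{The frames.} Put
\[
M=m^{r+2(d-1)},\qquad G=\lceil\log_2(16M^2(3M)^d)\rceil,\qquad E=(d+1)m^2G.
\]
Choose $t_2,\dots,t_d\in\{G,2G,\dots,m^2G\}$, and let $t_1=E-t_2-\dots-t_d$. Then $t_1$ is a multiple of $G$, and $m^2G+G\le t_1\le E-G$. The pairs $(\mathbf i,t)$ give $M$ frames
\[
\phi=(2^{-t_1}\psi^{\mathbf i}_1,\dots,2^{-t_d}\psi^{\mathbf i}_d),\qquad|\det\phi|=2^{-E}.
\]
On $W_\phi$, both $g_{j,i_j}$ and $g_{j,i_j+1}$ lie strictly between $0$ and $s_1$. By \eqref{parabola}, applied with $h\ge2$ and with $h\le-1$, all the other $g_{j,i}$ are positive there. So $W_\phi\subseteq K_0$. The forms of $\phi$ are independent and nonnegative on $K_0$. Hence each frame is adapted to $K_0$.

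\emph{The lattice.} Take a prime $p$ with $2^E\le p\le2^{E+1}$. Choose $\theta\in\{0,\dots,p-1\}^{d-1}$ uniformly, and let
\[
\Lambda=\{u\in\Z^d\mid u_d\equiv\theta_1u_1+\dots+\theta_{d-1}u_{d-1}\pmod p\}.
\]
An integer vector outside $p\Z^d$ lies in $\Lambda$ with probability at most $1/p$. This applies to every nonzero integer vector with $\|u\|_\phi\le M$, because its $\psi^{\mathbf i}$-coordinates have absolute value at most $M2^{E-G}<p$.

Call $\phi$ \emph{good} if $\|u\|_\phi>1/6$ for all $u\in\Lambda\setminus\{0\}$. At most $\prod_j(2^{t_j}/3+1)\le2^{E-d}$ integer vectors satisfy $\|u\|_\phi\le1/6$. So $\phi$ fails to be good with probability at most $1/4$. By Markov's inequality, with probability at least $1/2$ there are at least $M/2$ good frames.

Next, let $\phi$ and $\phi'$ come from different pairs $(\mathbf i,t)$ and $(\mathbf i',t')$, and suppose that $\|u\|_\phi\le M$ and $\|u\|_{\phi'}\le M$. We claim that
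\begin{equation}\label{thin}
|\psi_a^{\mathbf i}(u)|\le4M2^{t_a-G}
\end{equation}
for some index $a$ that depends only on the two frames.
\begin{itemize}
\item If $\mathbf i=\mathbf i'$, then $t$ and $t'$ are distinct vectors of multiples of $G$ with the same sum. So $t'_a\le t_a-G$ for some $a$, which gives \eqref{thin}.
\item If $i_j\ne i'_j$, then $\psi^{\mathbf i'}$ includes a form $g_{j,i_j+h}$ with $h\notin\{0,1\}$. This form, $g_{j,i_j}$ and $g_{j,i_j+1}$ all have absolute value at most $M2^{m^2G}$ at $u$. We have $1+|1-h|+|h|\le2h(h-1)$, so \eqref{parabola} gives $|u_1|\le4M2^{m^2G}$. This implies \eqref{thin} with $a=1$.
\end{itemize}
Hence at most $4(3M)^d2^{E-G}$ integer vectors have norm at most $M$ in both frames. The probability that $\Lambda$ contains a nonzero such vector, for some pair of frames, is at most $4M^2(3M)^d2^{-G}\le1/4$.

We may therefore fix $\theta$ so that at least $M/2$ frames are good and no nonzero vector of $\Lambda$ has norm at most $M$ in two frames. Then
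\[
\sum_{\phi\text{ good}}\frac1{\|u\|_\phi}\le6+M\cdot\frac1M=7\qquad\text{for all }u\in\Lambda\setminus\{0\}.
\]

\emph{The input.} The linear map
\[
T(s)=(s_1,\dots,s_{d-1},\ ps_d+\theta_1s_1+\dots+\theta_{d-1}s_{d-1})
\]
carries $\Z^d$ onto $\Lambda$. Let $K=T^{-1}K_0$. For good $\phi$, the frames $\phi\circ T$ are adapted to $K$ and satisfy the hypotheses of Lemma \ref{cover} with $D=2$ and $S=7$. So the generating function of $\interior K\cap\Z^d$ needs $\Omega(M)$ terms. Its series converges on an open set, since $K$ is pointed.

Write $K=\{\ell_1\ge0,\dots,\ell_N\ge0\}$, where $N=O(m)$. We order the forms so that $\ell_N$ has $O(E)$ bits and all the others have $O(\log m)$ bits. The complement of $\interior K$ is partitioned by the nonempty sets among
\[
\{\ell_1,\dots,\ell_{j-1}>0,\ \ell_j<0\},\qquad\{\ell_1,\dots,\ell_{j-1}>0,\ \ell_j=0\}\qquad(1\le j\le N).
\]
Assign the value 0 to these sets and the value 1 to $\interior K$. This is a piecewise step-polynomial of order $d$. The long form $\ell_N$ appears in only three pieces, so
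\[
L=O(m^2\log m+E)=O(m^2\log m).
\]
On the other hand, $r\ge(d-3)/2$ gives $M\ge m^{(5d-7)/2}$. Since $L^{5d/4-2}$ is at most $m^{(5d-8)/2}$ times a power of $\log m$, the number of terms exceeds $L^{5d/4-2}$ for large $m$.
\end{proof}

\noindent{\bf Remark on the scope of the lower bounds.} Lemma \ref{cover} allows arbitrary coefficients, numerators and denominator vectors, but it uses the bound $k_i\le d$ that Theorem \ref{main}(b) guarantees. We do not know whether longer denominators permit a smaller exponent. The lower bound for Theorem \ref{main}(a) uses $k$ variables, and we do not determine the best exponent when $n$ is much smaller than $k$.

\end{document}
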